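\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bbm,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\newtheorem{lcorollary}[ltheorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\uf}{\mathrm{uf}}
\newcommand{\dad}{\operatorname{dad}}
\newcommand{\diag}{\operatorname{diag}}

\title[Splitting and non-injectivity of the comparison map]{The comparison map: natural splitting for uniform Roe algebras and non-injectivity for principal groupoids}
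\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for every uniformly locally finite coarse space $X$, the $0$th comparison map $H_0^{\uf}(X;\Z)\to K_0(C^*_u(X))$ has a left inverse that is positive and natural in $X$. This settles a problem left open by Krutoy, who obtained a splitting for coarsely connected metric spaces.

We also show that injectivity does not extend to principal ample groupoids. It fails for a minimal, almost finite groupoid of dynamic asymptotic dimension three, and without a bound on the dimension it fails rationally.
\end{abstract}

\maketitle

\section*{Introduction}

A metric space, or more generally a coarse space, is \emph{uniformly locally finite} if its balls of any fixed size have bounded cardinality. Two invariants of such a space $X$ are the uniformly finite homology $H_*^{\uf}(X;\Z)$ of Block and Weinberger \cite{BW} and the $K$-theory of the uniform Roe algebra $C^*_u(X)$. Both come from the \emph{coarse groupoid} of $X$, a principal ample groupoid introduced in \cite{STY}. The first is its homology \cite{BDGW}, and the second is the $K$-theory of its reduced $C^*$-algebra.

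For an ample groupoid $\G$, Matui's HK conjecture \cite{Mat16} predicts that $K_*(C^*_r(\G))$ is assembled from the groups $H_n(\G;\Z)$. In low degrees there are canonical \emph{comparison maps}
\[
\alpha_i\colon H_i(\G;\Z)\longrightarrow K_i(C^*_r(\G)),\qquad i=0,1,
\]
see \cite{BDGW}. The conjecture was disproved by Scarparo \cite{Sca} and, for principal groupoids, by Deeley \cite{Dee}. Their examples are odometers, for which the invariant measure shows that $\alpha_0$ is still injective. Matui \cite{Mat26} singles out injectivity of the comparison maps as a weaker form of the conjecture, and proves it for free actions of several poly-$\Z$ groups. For coarse groupoids the following is known.

\begin{theorem*}[Krutoy \cite{Kru}]
For a uniformly locally finite metric space $X$, the map $\alpha_0\colon H_0^{\uf}(X;\Z)\to K_0(C^*_u(X))$ is injective. It is split injective if $X$ is coarsely connected.
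\end{theorem*}

\noindent There, injectivity is deduced from Vignati's bijective rigidity theorem \cite{Vig}, which has since been extended to coarse spaces by Zhang \cite{Zha}. The splitting comes from the divisibility of $H_0^{\uf}(X;\Z)$ for infinite coarsely connected $X$, so it is not canonical. Whether $\alpha_0$ always splits is left open in \cite[Section 1.3]{Kru}, and that paper also raises the prospect of injectivity for wider classes of ample groupoids.

\subsection*{Main results}

Our first theorem removes the connectedness and metrisability hypotheses and gives a canonical splitting. A class in $H_0^{\uf}(X;\Z)$ is \emph{positive} if it is represented by a non-negative function.

\begin{ltheorem}\label{A}
For every uniformly locally finite coarse space $X$ there is a homomorphism $\tau_X\colon K_0(C^*_u(X))\to H_0^{\uf}(X;\Z)$ such that:
\begin{enumerate}
\item $\tau_X\circ\alpha_0=\operatorname{id}$;
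\item $\tau_X$ sends classes of projections to positive classes;
\item $\tau_Y\circ K_0(f)=H_0^{\uf}(f)\circ\tau_X$ for every uniformly finite-to-one coarse map $f\colon X\to Y$.
\end{enumerate}
\end{ltheorem}

The map $\tau_X$ takes the diagonal of a suitably regular projection, and the proof uses no rigidity theorem. Averages of the diagonal over F\o lner sets were used by Roe \cite{Roe88} and Elek \cite{Ele}, and Whyte \cite{Why01} studied the index of a Dirac operator as a uniformly finite class. Our point is that the homology class of the diagonal is defined on all of $K_0$, and is integral.

\begin{lcorollary}\label{B}
Let $X$ be a uniformly locally finite coarse space.
\begin{enumerate}
\item The map $\alpha_0$ is an order embedding onto a natural direct summand of $K_0(C^*_u(X))$.
\item The coarse groupoid of $X$ satisfies gap labelling: for each $y\in K_0(C^*_u(X))$, some element of $\operatorname{im}(\alpha_0)$ has the same trace as $y$ for all invariant probability measures.
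\item For every discrete group $\Gamma$, the map $H_0(\Gamma;\ell^\infty(\Gamma,\Z))\to K_0(\ell^\infty(\Gamma)\rtimes_r\Gamma)$ is split injective.
\end{enumerate}
\end{lcorollary}

One would like $\alpha_0$ to be injective for all principal ample groupoids, or at least for the minimal, almost finite ones. We show that this is false. To our knowledge, no principal counterexample was known.

\begin{ltheorem}\label{C}
There are second-countable, minimal, principal, almost finite ample groupoids $\G$ and $\G'$, with Cantor unit spaces, such that:
\begin{enumerate}
\item $\G$ has dynamic asymptotic dimension at most $3$, so that it is amenable, and $\alpha_0$ is not injective for $\G$;
\item the kernel of $\alpha_0$ for $\G'$ contains an element of infinite order.
\end{enumerate}
\end{ltheorem}

The dimension in (1) cannot be lowered. In dimension at most $2$ the homology of a second-countable principal ample groupoid vanishes above degree $2$ \cite{BDGW}, and the spectral sequence of \cite{PY22} then makes $\alpha_0$ injective. Part (2) contrasts with the rational HK theorem of \cite{PY25}, which assumes the rational Baum--Connes conjecture.

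Finally, Theorem~\ref{A} has no analogue in degree one.

\begin{ltheorem}\label{D}
There is a connected graph $X$ of bounded degree such that the kernel of $\alpha_1\colon H_1^{\uf}(X;\Z)\to K_1(C^*_u(X))$ contains an element of infinite order.
\end{ltheorem}

Theorems~\ref{C}(2) and~\ref{D} use averaging over a tower of expanders of growing size. This device appears in OpenAI's counterexample to the coarse Novikov conjecture \cite{OAI}, and has its roots in \cite{HLS}. Theorem~\ref{D} should be regarded as a version of that counterexample for uniform Roe algebras. Theorems~\ref{A} and~\ref{C}(1) do not involve expanders.

\subsection*{Outline of the paper}

Section~\ref{s:prelim} contains two lemmas on uniformly finite homology and our conventions on groupoids. Theorem~\ref{A} is proved in Section~\ref{s:trace}. In Section~\ref{s:minimal} we show that any principal groupoid for which $\alpha_0$ has a kernel can be converted into a minimal, almost finite one. Section~\ref{s:examples} constructs the examples and proves Theorems~\ref{C} and~\ref{D}. The last section deduces Corollary~\ref{B}.

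\section{Preliminaries}\label{s:prelim}

We refer to \cite{Roe03} for coarse geometry and to \cite{Mat12} for ample groupoids.

\subsection{Uniformly finite homology}

Let $X$ be a uniformly locally finite coarse space. We take entourages $E\subset X\times X$ to be symmetric, and view them as graphs of bounded degree on $X$. For a finite set $F\subset X$, put
\[
b_E(F)=|\{(x,y)\in E\mid x\in F,\ y\notin F\}|.
\]
Let $\Lambda$ be $\Z$ or $\R$. A uniformly finite $1$-chain is a bounded function $c\colon X\times X\to\Lambda$ supported in an entourage. Its boundary is $\partial c(x)=\sum_y(c(y,x)-c(x,y))$, and $H_0^{\uf}(X;\Lambda)$ is the quotient of $\ell^\infty(X,\Lambda)$ by all boundaries. A \emph{partial translation} is a partial bijection whose graph lies in an entourage. The algebra $C^*_u(X)$ is the closure of the bounded operators on $\ell^2(X)$ supported in entourages, and $\alpha_0[\one_A]=[\one_A]$ for $A\subset X$.

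The first lemma is due to Block--Weinberger and Whyte \cite{BW,Why99}. We include a proof that applies to coarse spaces.

\begin{lemma}\label{cut}
A function $f\in\ell^\infty(X,\Lambda)$ vanishes in $H_0^{\uf}(X;\Lambda)$ if and only if there are $E$ and $C$ such that $|\sum_{x\in F}f(x)|\le C\,b_E(F)$ for all finite $F$. In particular, $H_0^{\uf}(X;\Z)\to H_0^{\uf}(X;\R)$ is injective.
\end{lemma}
\begin{proof}
Necessity follows by summing $\partial c$ over $F$. Conversely, we may assume that $C$ is an integer. Given a finite set $S$, collapse $X\setminus S$ to one vertex with demand $-\sum_Sf$, give $x\in S$ the demand $f(x)$, and give every edge capacity $C$ in each direction. By the max-flow min-cut theorem \cite{Gal}, a flow meeting the demands exists if no set of vertices has demand exceeding the capacity entering it, and it can be chosen integral when the data are. This condition is our hypothesis. Hence there is $c_S\colon E\to\Lambda$ with $|c_S|\le C$ and $\partial c_S=f$ on $S$. A pointwise cluster point of the net $(c_S)$ has boundary $f$.
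\end{proof}

\begin{lemma}\label{round}
Let $f\in\ell^\infty(X,\R)$ be non-negative, with integer sum over each finite component of an entourage $E$. Then $f$ is homologous over $\R$ to a non-negative $g\in\ell^\infty(X,\Z)$.
\end{lemma}
\begin{proof}
Consider a finite rooted tree in the graph $E$. List its vertices $x_1,\dots,x_m$ in depth-first order, so that each vertex together with its descendants forms an interval. Put $s_i=f(x_1)+\dots+f(x_i)$, $s_0=0$ and $g(x_i)=\lfloor s_i\rfloor-\lfloor s_{i-1}\rfloor\ge0$. The sum of $f-g$ over any interval has modulus less than $1$. If $x$ has parent $x'$, let $c(x',x)$ be the sum of $f-g$ over $x$ and its descendants, and let $c$ vanish on all other pairs. Then $\partial c=f-g$ at every vertex other than the root, and also at the root if $s_m\in\Z$.

Let $S\subset X$ be finite. In each finite component meeting $S$, use a spanning tree. In each infinite component meeting $S$, use a finite tree that contains the points of $S$ in that component and is rooted outside $S$. We obtain an integer-valued $g_S$ and a chain $c_S$ supported in $E$, with $0\le g_S\le\|f\|_\infty+1$, $|c_S|\le1$ and $f-g_S=\partial c_S$ on $S$. Take a pointwise cluster point of $(g_S,c_S)$.
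\end{proof}

\subsection{Principal ample groupoids}\label{ss:groupoids}

From now on, a \emph{groupoid} is a Hausdorff, principal, ample groupoid with compact unit space, not necessarily second-countable. The group $H_0(\G)=H_0(\G;\Z)$ is the quotient of $C(\G^{(0)},\Z)$ by the functions $\one_{r(V)}-\one_{s(V)}$, where $V$ is a compact open bisection. For the coarse groupoid of $X$, the unit space is $\beta X$ and the compact open bisections correspond to partial translations. If $V$ is a compact open bisection with $r(V)=s(V)=\G^{(0)}$, then $\alpha_1$ sends the class of the cycle $\one_V$ to the class of the unitary $\one_V$ \cite{BDGW}.

A compact open set $K\subset\G$ defines a graph on $\G^{(0)}$ with edges $\{s(\gamma),r(\gamma)\}$, $\gamma\in K$. In our setting the \emph{dynamic asymptotic dimension} of \cite{GWY} takes the following form: $\dad(\G)\le d$ if, for every such $K$, there is a clopen partition $U_0,\dots,U_d$ of $\G^{(0)}$ such that the $K$-connected subsets of the $U_j$ have bounded cardinality. Finite dimension implies amenability \cite{GWY}. The groupoid is \emph{almost finite} \cite{Mat12} if, for every compact $C\subset\G$ and $\varepsilon>0$, there is a compact open subgroupoid $L\supset\G^{(0)}$ with $|CLz\setminus Lz|<\varepsilon|Lz|$ for all $z\in\G^{(0)}$.

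We use the following standard operations, all compatible with $\alpha_0$.
\begin{itemize}
\item An open subgroupoid $\mathcal H\subset\G$ gives an inclusion $C^*_r(\mathcal H)\subset C^*_r(\G)$ and a map $H_0(\mathcal H)\to H_0(\G)$.
\item An action of $\G$ on a compact, totally disconnected space $Y$, with surjective anchor map, gives a groupoid $\G\ltimes Y$, called a \emph{pullback}. There is an inclusion $C^*_r(\G)\subset C^*_r(\G\ltimes Y)$ and a map $H_0(\G)\to H_0(\G\ltimes Y)$.
\item The product with the full equivalence relation $\mathcal R_I$ on a finite set $I$ changes neither $H_0$ nor $K_0$.
\item Restriction to a closed invariant set of units induces maps on $H_0$ and on $C^*_r$.
\end{itemize}
By the definition above, the bound $\dad\le d$ passes to open subgroupoids, pullbacks, products with $\mathcal R_I$, and increasing unions of open subgroupoids with a common unit space.

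\section{A trace with values in uniformly finite homology}\label{s:trace}

Fix a uniformly locally finite coarse space $X$. We view $a\in M_n(C^*_u(X))$ as an operator on $\ell^2(X,\mathbb C^n)$ with entries $a_{xy}\in M_n(\mathbb C)$, and set
\[
D(a)(x)=\operatorname{Tr}(a_{xx}).
\]
Operators supported in entourages are not stable under functional calculus, so we enlarge this algebra. The construction is modelled on the algebra of a summable Fredholm module \cite{Con}. Below, $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

\begin{definition}
Let $\mathcal A_n(X)$ be the set of $a\in M_n(C^*_u(X))$ for which there are an entourage $E$ and a constant $C$ such that
\begin{equation}\label{area}
\|[\one_F,a]\|_2^2\le C\,b_E(F)\qquad\text{for all finite }F\subset X.
\end{equation}
\end{definition}

\begin{lemma}\label{smooth}
The set $\mathcal A_n(X)$ is a dense unital $*$-subalgebra of $M_n(C^*_u(X))$, closed under holomorphic functional calculus.
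\end{lemma}
\begin{proof}
If $a$ is supported in $E$, then
\[
\|[\one_F,a]\|_2^2=\sum_{x\in F,\,y\notin F}\bigl(\|a_{xy}\|_2^2+\|a_{yx}\|_2^2\bigr)\le2n\|a\|^2b_E(F).
\]
This gives density. Since $b_E$ increases with $E$, the Leibniz rule shows that $\mathcal A_n(X)$ is a $*$-algebra. If $h$ is holomorphic near the spectrum of $a$, then
\[
[\one_F,h(a)]=\frac1{2\pi i}\oint h(z)(z-a)^{-1}[\one_F,a](z-a)^{-1}\,dz.
\]
Thus $\|[\one_F,h(a)]\|_2\le C'\|[\one_F,a]\|_2$, with $C'$ independent of $F$.
\end{proof}

\begin{lemma}\label{trace}
For $v\in\mathcal A_n(X)$, one has $[D(v^*v)]=[D(vv^*)]$ in $H_0^{\uf}(X;\R)$.
\end{lemma}
\begin{proof}
For a finite set $F$, the sum of $D(v^*v)-D(vv^*)$ over $F$ equals
\[
\|v\one_F\|_2^2-\|\one_Fv\|_2^2=\|\one_{X\setminus F}v\one_F\|_2^2-\|\one_Fv\one_{X\setminus F}\|_2^2.
\]
Its modulus is at most $\|[\one_F,v]\|_2^2$. Apply \eqref{area} and Lemma~\ref{cut}.
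\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By Lemma~\ref{smooth}, every projection in $M_n(C^*_u(X))$ is close, hence equivalent, to a projection in $\mathcal A_n(X)$. Suppose that projections $p,q\in\mathcal A_n(X)$ satisfy $p=v^*v$ and $q=vv^*$ with $v\in M_n(C^*_u(X))$. Choose $w=qwp\in\mathcal A_n(X)$ with $\|w-v\|<1/3$. Then $w^*w$ and $ww^*$ are invertible in the corners of $p$ and $q$, respectively. Hence $w(w^*w+1-p)^{-1/2}$ is a partial isometry from $p$ to $q$, and it lies in $\mathcal A_n(X)$. By Lemma~\ref{trace}, $[D(p)]=[D(q)]$. Since $D$ is additive on direct sums, we obtain a homomorphism
\[
\tau_X\colon K_0(C^*_u(X))\longrightarrow H_0^{\uf}(X;\R),\qquad [p]\longmapsto[D(p)]\quad(p\in\mathcal A_n(X)).
\]

Let $p$ be a projection satisfying \eqref{area} for $E$, and let $F$ be a finite component of $E$. Then $b_E(F)=0$, so $p$ commutes with $\one_F$, and $\sum_FD(p)$ is the rank of $p\one_F$. By Lemma~\ref{round}, $D(p)$ is homologous to a non-negative integer-valued function. By Lemma~\ref{cut}, $H_0^{\uf}(X;\Z)$ is a subgroup of $H_0^{\uf}(X;\R)$. Thus $\tau_X$ takes values in this subgroup and satisfies (2). Assertion (1) holds because $\one_A\in\mathcal A_1(X)$ and $D(\one_A)=\one_A$ for $A\subset X$.

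For (3), choose $\ell\colon X\to\{1,\dots,N\}$ injective on each fibre of $f$. Define an isometry $V\colon\ell^2(X)\to\ell^2(Y)\otimes\mathbb C^N$ by $V\delta_x=\delta_{f(x)}\otimes e_{\ell(x)}$. The map $K_0(f)$ is induced by $\operatorname{Ad}_V$; for metric spaces this agrees with the definition by uniform covers in \cite[Section 2]{Kru}. If $E'$ is an entourage containing $(f\times f)(E)$ and $F\subset Y$ is finite, then
\[
[\one_F,VaV^*]=V[\one_{f^{-1}(F)},a]V^*,\qquad b_E(f^{-1}(F))\le N^2b_{E'}(F).
\]
So $\operatorname{Ad}_V$ maps $\mathcal A_n(X)$ into $\mathcal A_{nN}(Y)$. Finally, $D(VaV^*)(y)=\sum_{f(x)=y}D(a)(x)$, which is the formula defining $H_0^{\uf}(f)$.
\end{proof}

\section{Passing to minimal groupoids}\label{s:minimal}

We convert a groupoid with $\ker(\alpha_0)\ne0$ into a minimal one in three steps. We first make it second-countable, then add many finite orbits, and finally take an inductive limit. The first step is a variant of a reduction in \cite{STY}.

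\begin{definition}
A set $\cS$ of compact open bisections of $\G$ is a \emph{Boolean family} if:
\begin{enumerate}
\item it contains $\G^{(0)}$ and is closed under products and inverses;
\item its members contained in $\G^{(0)}$ form a Boolean algebra $\mathcal B$ of subsets of $\G^{(0)}$;
\item every member is a finite disjoint union of members that either lie in $\G^{(0)}$ or have disjoint source and range.
\end{enumerate}
We write $\G_\cS$ for the groupoid of germs of the inverse semigroup $\cS$ acting on the Stone space of $\mathcal B$.
\end{definition}

\begin{lemma}\label{boolean}
For a Boolean family $\cS$, the groupoid $\G_\cS$ is principal, and $C^*_r(\G_\cS)$ is the closed span of $\{\one_V\mid V\in\cS\}$ in $C^*_r(\G)$. The group $H_0(\G_\cS)$ is the integer span of $\{\one_U\mid U\in\mathcal B\}$ modulo the functions $\one_{r(V)}-\one_{s(V)}$, $V\in\cS$.

Moreover, any countable set of compact open bisections lies in a countable Boolean family $\cS$ with $\dad(\G_\cS)\le\dad(\G)$.
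\end{lemma}
\begin{proof}
If $V\in\cS$ fixes a point of the Stone space, the piece of $V$ in (3) whose source contains that point lies in $\G^{(0)}$. So the germ is trivial, and $\G_\cS$ is principal, hence Hausdorff. Applied to $V^{-1}W$, this shows that if $V,W\in\cS$ share an arrow with source $z$, they have the same germ at the image of $z$. Therefore the open subgroupoid $\bigcup\cS$ of $\G$ is a pullback of $\G_\cS$. Every compact open bisection of $\G_\cS$ is a finite disjoint union of bisections coming from $\cS$, and the two descriptions follow.

Since $\G$ is principal, every compact open bisection has a decomposition as in (3). Starting from a countable set, repeatedly add products, inverses, Boolean combinations and such decompositions. If $\dad(\G)=d<\infty$, also add, for each finite union $K$ of members, a partition $U_0,\dots,U_d$ witnessing this. After countably many rounds we obtain a countable Boolean family. Connected subsets of orbits lift bijectively to the pullback, so $\dad(\G_\cS)\le d$.
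\end{proof}

The second step resembles the construction of the invertible double in index theory.

\begin{proposition}\label{double}
Let $x\in H_0(\G)$ satisfy $\alpha_0(x)=0$. There are a second-countable groupoid $\G'$, whose finite orbits have dense union, and $x'\in H_0(\G')$ with $\alpha_0(x')=0$, such that $\dad(\G')\le\dad(\G)$ and, for $m\in\Z$, $mx'=0$ implies $mx=0$.
\end{proposition}
\begin{proof}
After taking a product with some $\mathcal R_I$, we can write $x=[\one_A]-[\one_B]$ with $\one_A$ and $\one_B$ Murray--von Neumann equivalent. Choose a locally constant $a=\one_Ba\one_A\in C_c(\G)$ with
\[
\|a^*a-\one_A\|<1/4,\qquad\|aa^*-\one_B\|<1/4.
\]
Using Lemma~\ref{boolean}, replace $\G$ by a second-countable $\G_\cS$ over which $A$, $B$ and $a$ are defined. Then replace it by the subgroupoid generated by a symmetric compact open set $K$ containing the units and the support of $a$. These changes preserve the estimates, and the new class $[\one_A]-[\one_B]$ maps to $x$. So we may assume that $\G$ is second-countable and generated by $K$. Each orbit is now a connected graph, with path metric $\rho$.

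Let $Y$ be the set of pairs $(z,S)$, where $z\in\G^{(0)}$ and $S$ is a subset of the orbit of $z$. For each compact open bisection $V$, record whether $z\in s(V)$ and $V\cdot z\in S$. This identifies $Y$ with a closed subset of $\G^{(0)}\times\{0,1\}^{\mathbb N}$. The groupoid $\G$ acts on $Y$ by moving $z$ and keeping $S$. For a large integer $M$, put
\[
h(z,S)=\max\{0,M-\rho(z,S)\},\qquad \lambda=\cos\frac{\pi h}{2M},\qquad \mu=\sin\frac{\pi h}{2M},
\]
with $\rho(z,\emptyset)=\infty$. These functions are locally constant. Let $\G'$ be the open subgroupoid of $(\G\ltimes Y)\times\mathcal R_{\{1,2\}}$ generated by the units and the following arrows:
\begin{itemize}
\item $(\gamma,(i,i))$, where $\gamma$ lies over $K$ and has an endpoint in $\{h<M\}$;
\item $(y,(1,2))$, where $y\in Y$ and $h(y)>0$.
\end{itemize}
Then $\dad(\G')\le\dad(\G)$. Note that $h(z,S)<M$ exactly when $z\notin S$. If $S$ is cofinite in the orbit of $z$, only finitely many generators of the first kind involve $S$, so $((z,S),i)$ has a finite orbit. Such points are dense.

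The matrix
\[
b=\begin{pmatrix}\lambda a&-\mu\one_B\\ \mu\one_A&\lambda a^*\end{pmatrix}
\]
lies in $C_c(\G')$ and satisfies $b=(\one_B\oplus\one_A)\,b\,(\one_A\oplus\one_B)$. Since $h$ changes by at most $1$ along $K$, the Schur test shows that $[\lambda,a]$ and $[\mu,a]$ have norm $O(1/M)$. Hence
\begin{align*}
b^*b&=(\lambda^2a^*a+\mu^2\one_A)\oplus(\lambda^2aa^*+\mu^2\one_B)+O(1/M),\\
bb^*&=(\lambda^2aa^*+\mu^2\one_B)\oplus(\lambda^2a^*a+\mu^2\one_A)+O(1/M).
\end{align*}
For large $M$, these are within $1/2$ of $\one_A\oplus\one_B$ and $\one_B\oplus\one_A$, respectively. By polar decomposition, $x'=[\one_A\oplus\one_B]-[\one_B\oplus\one_A]$ lies in $\ker(\alpha_0)$.

The points $((z,\emptyset),1)$ form a closed set on which $h=0$. It is therefore invariant, and the restriction of $\G'$ to it is $\G$. The restriction map $H_0(\G')\to H_0(\G)$ sends $x'$ to $x$.
\end{proof}

The last step is Goodearl's inductive limit with point evaluations \cite{Goo}, carried out for groupoids in the spirit of \cite{Li}.

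\begin{proposition}\label{goodearl}
Let $\G$ be a second-countable groupoid whose finite orbits have dense union, and let $x\in\ker(\alpha_0)$. There is a second-countable, minimal, almost finite groupoid $\G_\infty$ with Cantor unit space and $\dad(\G_\infty)\le\dad(\G)$, for which $\ker(\alpha_0)$ contains an element of the same order as $x$.
\end{proposition}
\begin{proof}
Put $Z=\G^{(0)}$. Choose finite orbits $O_1,O_2,\dots$ such that every non-empty open set meets $O_n$ for infinitely many $n$. Let $I_1$ be a point, and set
\[
J_n=\{*\}\sqcup(O_n\times\{1,\dots,n\}),\qquad I_{n+1}=I_n\times J_n,\qquad \G_n=\G\times\mathcal R_{I_n}.
\]
The unit space of $\G_n$ is $Z_n=Z\times I_n$. Define a continuous surjection $Z_{n+1}\to Z_n$ by
\[
(z,i,*)\longmapsto(z,i),\qquad(w,i,(o,k))\longmapsto(o,i).
\]
The groupoid $\G_n$ acts on $Z_{n+1}$ with this anchor map. The arrow from $(z,i)$ to $(z',i')$ sends $(z,i,*)$ to $(z',i',*)$ and, if $z\in O_n$, sends $(w,i,(z,k))$ to $(w,i',(z',k))$. In this way $\G_n\ltimes Z_{n+1}$ is an open subgroupoid of $\G_{n+1}$. Consequently each $\G_n$ acts on $Z_\infty=\varprojlim Z_n$, and $\G_n\ltimes Z_\infty$ is open in $\G_{n+1}\ltimes Z_\infty$. Let $\G_\infty$ be the union. It is second-countable and principal, and $\dad(\G_\infty)\le\dad(\G)$.

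\emph{Minimality.} A non-empty open subset of $Z_\infty$ contains the preimage of some $U\times\{i\}\subset Z_m$, with $U$ open and non-empty. Choose $n\ge m$ and $o\in O_n\cap U$, and let $i'=(i,*,\dots,*)\in I_n$. The set $Z\times\{(i',(o,1))\}\subset Z_{n+1}$ maps to $(o,i)\in Z_m$ and meets every $\G_{n+1}$-orbit. So $\G_\infty$ is minimal. Its orbits are infinite because $|I_n|\to\infty$. Hence $Z_\infty$ has no isolated points and is a Cantor set.

\emph{Almost finiteness.} A compact set $C$ lies in $\G_n\ltimes Z_\infty$ for all large $n$, and has at most $N$ arrows with any given source, for some $N$. Let $L$ be the pullback of $Z\times\mathcal R_{I_{n+1}}\subset\G_{n+1}$ to $Z_\infty$. An $L$-orbit has $|I_n||J_n|$ points. Only the $|I_n|$ points whose $J_n$-coordinate is $*$ can be moved out of it by $\G_n\ltimes Z_\infty$. Therefore $|CLz\setminus Lz|\le N|Lz|/|J_n|$, and $|J_n|\to\infty$.

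\emph{Homology.} Every compact open bisection of $\G_\infty$ is a finite disjoint union of pullbacks of bisections of some $\G_n$. Thus $H_0(\G_\infty)=\varinjlim H_0(\G_n)$. Identify $H_0(\G_n)$ with $H_0(\G)$ by summing over $I_n$. The connecting map is
\[
[f]\longmapsto[f]+n\Bigl(\sum_{o\in O_n}f(o)\Bigr)[\one_Z].
\]
For $[f]=x$ the sum vanishes, since it is the image of $\alpha_0(x)$ under the representation on $\ell^2(O_n)$. So all connecting maps fix $x$, and its image in $H_0(\G_\infty)$ has the same order. This image lies in $\ker(\alpha_0)$ because $C^*_r(\G)\subset C^*_r(\G_\infty)$.
\end{proof}

\section{Failure of injectivity}\label{s:examples}

\subsection{An example of dimension three}

Give $\Z^d$ the supremum metric, and let $\iota$ be the unitary on $\ell^2(\Z^d)$ induced by $x\mapsto-x$. Let $\cS_d$ be the set of partial translations of $\Z^d$ whose graph is invariant under $(x,y)\mapsto(-x,-y)$ up to a finite set. Put
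\[
A_d=\{a\in C^*_u(\Z^d)\mid \iota a\iota-a\text{ is compact}\}.
\]

\begin{lemma}\label{sym}
The set $\cS_d$ is a Boolean family in the coarse groupoid of $\Z^d$. The associated groupoid $\G_d$ satisfies $C^*_r(\G_d)=A_d$, and there is a homomorphism $\varphi_d\colon H_0(\G_d)\to\Z/2$ with $\varphi_d[\one_{\{0\}}]=1$.
\end{lemma}
\begin{proof}
For each $R$, there is a finite colouring of $\Z^d$ that is symmetric outside a finite set and separates distinct points at distance at most $R$. To see this, properly colour the graph of bounded degree on $\{|x|>R\}/\pm$ that joins classes with representatives at distance at most $R$, and give each remaining point its own colour. Splitting a member of $\cS_d$ according to its fixed set and these colours gives condition (3) for a Boolean family. The other conditions are clear.

The inclusion $C^*_r(\G_d)\subset A_d$ is clear, and $C^*_r(\G_d)$ contains the compact operators. Modulo these, an element of $A_d$ commutes with $\iota$. It is then a limit of operators that commute with $\iota$, have finite propagation, and have finitely many matrix values. Cutting the level sets of such a matrix by pairs of colours, for large $R$, writes it as a linear combination of members of $\cS_d$.

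A continuous integer-valued function on $\G_d^{(0)}$ is a bounded function $f\colon\Z^d\to\Z$ that is even outside a finite set. Let $\varphi_d(f)$ be the parity of $\sum_{|x|\le N}f(x)$, which is independent of $N$ for large $N$. For $t\in\cS_d$, the sum of $\one_{\operatorname{dom}(t)}-\one_{\operatorname{ran}(t)}$ over this ball is the number of points that $t$ moves out of it minus the number it moves in. For large $N$, both sets of points are symmetric and avoid $0$, so both numbers are even. Hence $\varphi_d$ descends to $H_0(\G_d)$.
\end{proof}

The next lemma shows that the class of a point, although not divisible by $2$ in $H_0(\G_3)$, becomes divisible by $2$ in $K$-theory. Write $e_0\in A_1$ for the projection onto $\delta_0$.

\begin{lemma}\label{half}
One has $2[e_0]=0$ in $K_0(A_1)$. There is a projection $q\in M_2(A_3)$, supported on the plane $\{x_3=0\}$, with $2[q]=\pm[\one_{\{0\}}]$ in $K_0(A_3)$.
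\end{lemma}
\begin{proof}
Let $S$ be the outward shift on $\ell^2(\Z)$, given by $S\delta_0=0$ and $S\delta_n=\delta_{n+\operatorname{sgn}(n)}$ for $n\ne0$. Let $e_\pm$ be the projections onto $\eta_\pm=(\delta_1\pm\delta_{-1})/\sqrt2$. Then $S$ commutes with $\iota$ and $S^*S-SS^*=e_++e_-$. This proves the first assertion.

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. On the torus $\mathbb T^2$, consider the projection of \cite{QWZ},
\[
p=\tfrac12\Bigl(1+\sum_j\frac{h_j}{|h|}\sigma_j\Bigr),\qquad h(k)=(\sin k_1,\ \sin k_2,\ \cos k_1+\cos k_2-1).
\]
The vector $h$ never vanishes. The north pole is a regular value of $h/|h|$ with the single preimage $k=0$, so $p$ has Chern number $\pm1$. By the Fourier transform, view $p$ as an element of $M_2(C^*_u(\Z^2))$. As $p(-k)=\sigma_3p(k)\sigma_3$, it commutes with $\iota\otimes\sigma_3$.

Let $u$ be multiplication by $(x_1+ix_2)/|x_1+ix_2|$, with $u(0)=1$. It anticommutes with $\iota$ modulo finite rank. We use the index theorem for the Cauchy--Riemann operator on $\mathbb T^2$, in the form familiar from the quantum Hall effect \cite{BES}: the commutator $[u,p]$ is compact, and the index of $pup$ on the range of $p$ is, up to sign, the Chern number of $p$. So $p'=upu^*$ differs from $p$ by a compact operator, and $p'p\colon\operatorname{ran}(p)\to\operatorname{ran}(p')$ has index $\pm1$.

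Let $B\subset M_2(C^*_u(\Z^3))$ consist of the operators that commute with $\iota\otimes\sigma_3$ modulo compact operators. Write $\Z^3=\Z^2\times\Z$, and let $\delta\in K_0(B)$ be the class of a rank-one projection. The polar decomposition of $p'p\otimes e_0$ gives
\begin{equation}\label{minus}
[p\otimes e_0]-[p'\otimes e_0]=\pm\delta.
\end{equation}
Since $p\otimes S\in B$, we have $[p\otimes e_+]+[p\otimes e_-]=0$. The partial isometry $p\otimes\delta_0\eta_+^*$ lies in $B$. So does $up\otimes\delta_0\eta_-^*$: its first factor is odd modulo finite rank, and its second factor is odd and of rank one. These partial isometries carry $p\otimes e_+$ to $p\otimes e_0$ and $p\otimes e_-$ to $p'\otimes e_0$. Therefore
\begin{equation}\label{plus}
[p\otimes e_0]+[p'\otimes e_0]=0.
\end{equation}
Adding \eqref{minus} and \eqref{plus} gives $2[p\otimes e_0]=\pm\delta$.

Finally, choose $\epsilon\colon\Z^3\to\{\pm1\}$ odd away from $0$. Conjugation by $\diag(1,\epsilon)$ maps $B$ onto $M_2(A_3)$ and preserves supports. Let $q$ be the image of $p\otimes e_0$.
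\end{proof}

The unit space of $\G_3\times\G_1$ contains $\Z^4$ as a dense open orbit. The set $W=\{x\in\Z^4\mid x_3x_4=0\}$ is a union of two products of symmetric sets, so its closure is clopen. Let $\mathcal H$ be the restriction of $\G_3\times\G_1$ to this closure.

\begin{proposition}\label{three}
One has $\dad(\mathcal H)\le3$, and $[\one_{\{0\}}]\in H_0(\mathcal H)$ is a non-zero element of $\ker(\alpha_0)$.
\end{proposition}
\begin{proof}
Compact open bisections of $\G_3\times\G_1$ are finite disjoint unions of products of bisections. Hence $\varphi_3\otimes\varphi_1$ defines a homomorphism $H_0(\mathcal H)\to\Z/2$. It takes the value $1$ on $[\one_{\{0\}}]$.

We have $C^*_r(\mathcal H)=\one_W(A_3\otimes A_1)\one_W$, so there are $*$-homomorphisms
\[
A_3\to C^*_r(\mathcal H),\ a\mapsto a\otimes e_0,\qquad A_1\to M_2(C^*_r(\mathcal H)),\ a\mapsto q\otimes a.
\]
By Lemma~\ref{half}, the first gives $\alpha_0[\one_{\{0\}}]=\pm2[q\otimes e_0]$, and the second gives $2[q\otimes e_0]=0$.

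Let $K\subset\mathcal H$ be compact open. It moves points of $W$ by at most some integer $R\ge1$. A point $x\in W$ has at most three non-zero coordinates. So, for some $j\in\{0,1,2,3\}$, none of the numbers $\operatorname{dist}(x_i,10R\Z)$ lies in $(jR,(j+1)R]$. Put $x$ in $U_j$ for the least such $j$. Along a $K$-path in $U_j$, no coordinate can jump over an excluded interval, so each coordinate stays in an interval of length $10R$. Thus $K$-connected subsets of $U_j$ have at most $(10R+1)^4$ points. The $U_j$ are Boolean combinations of products of symmetric sets, so their closures form a clopen partition of $\mathcal H^{(0)}$. The bound passes to the closures, because a finite $K$-connected configuration persists near any of its points and $W$ is dense.
\end{proof}

\subsection{Towers of expanders}

Fix $\varepsilon>0$ and connected graphs $L_k$, $k\ge0$, with $4^k$ vertices and degree at most $8$, whose Laplacians have no eigenvalue in $(0,\varepsilon)$. The Margulis graphs on $(\Z/2^k)^2$ will do \cite[Section 8]{HLW}. Fix injections $L_k\to L_{k+1}$. The \emph{tower} $T_k$ is the graph $L_0\sqcup\dots\sqcup L_k$ in which each vertex below the top layer is also joined to its image in the next layer. The vertex of $L_0$ is its \emph{root}.

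For a finite set $F$, write $\xi_F=|F|^{-1/2}\one_F$ for the constant unit vector on $F$. The next lemma is a form of the transfer principle of \cite{OAI}.

\begin{lemma}\label{average}
Let $X$ be a uniformly locally finite space partitioned into copies of graphs $L_k$, whose edges lie in one entourage. Then $P=\sum_F\xi_F\xi_F^*$, summed over the pieces, lies in $C^*_u(X)$. Let $\theta$ be a partial bijection of the set of pieces. Suppose that some partial translation maps at least $\frac12\sqrt{|F||\theta F|}$ points of $F$ into $\theta F$, for each $F\in\operatorname{dom}(\theta)$. Then $\sum_F\xi_{\theta F}\xi_F^*\in C^*_u(X)$.
\end{lemma}
\begin{proof}
By the spectral gap, $P$ is a continuous function of the direct sum of the Laplacians. Restrict the partial translation to the points in question, and let $t$ be the associated partial isometry. Then $PtP=\sum_F\lambda_F\xi_{\theta F}\xi_F^*$ with $\lambda_F\in[1/2,1]$. Multiply on the right by a bounded function equal to $\lambda_F^{-1}$ on each $F\in\operatorname{dom}(\theta)$.
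\end{proof}

Suppose that the pieces are the layers of a family of towers, all of whose edges lie in one entourage. Let $O$ be the set of roots, and let $Q\le P$ be the sum over the top layers. Apply Lemma~\ref{average} to the map sending each layer to the next. We obtain a partial isometry $v\in C^*_u(X)$ with
\begin{equation}\label{shift}
v^*v=P-Q,\qquad vv^*=P-\one_O.
\end{equation}

\begin{proposition}\label{boundary}
Let $X$ be the coarse disjoint union of the towers $T_k$, and let $\mathcal H'$ be the restriction of its coarse groupoid to $\beta X\setminus X$. Then $[\one_O]\in H_0(\mathcal H')$ has infinite order and lies in $\ker(\alpha_0)$.
\end{proposition}
\begin{proof}
By \eqref{shift}, $[\one_O]=[Q]$ in $K_0(C^*_u(X))$. The matrix entries of $Q$ on $T_k$ are at most $4^{-k}$, so the function that $Q$ defines on the coarse groupoid vanishes on $\mathcal H'$. Elements of a reduced groupoid $C^*$-algebra are determined by their functions. Hence $Q$ maps to $0$ in $C^*_r(\mathcal H')$, and $\alpha_0[\one_O]=0$.

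An element of $C(\beta X\setminus X,\Z)$ comes from some $f\in\ell^\infty(X,\Z)$, unique up to a finitely supported function. Every compact open bisection of $\mathcal H'$ comes from a partial translation, and a partial translation moves no point into or out of $T_k$ for large $k$. So $f\mapsto(\sum_{T_k}f)_k$ defines a homomorphism $H_0(\mathcal H')\to\prod\Z/\bigoplus\Z$. It sends $[\one_O]$ to $(1,1,\dots)$, which has infinite order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Apply Proposition~\ref{double}, followed by Proposition~\ref{goodearl}, to the classes in Propositions~\ref{three} and~\ref{boundary}.
\end{proof}

\subsection{Degree one}

\begin{proof}[Proof of Theorem~\ref{D}]
For $n\ge1$, choose $k\ge1$ with $4^k\ge2\cdot14^n$. Start with the Cartesian product of the cycle $\Z/(2n+1)$ and the tower $T_k$, which has degree at most $12$. For $i=1,\dots,n$, add edges, called \emph{rungs}, between $\{i\}\times L_k$ and $\{-i\}\times L_k$, one at a time. Each rung joins two vertices that meet no earlier rung and are at distance greater than $n$ in the current graph. Balls of radius $n$ have at most $14^n$ points, so we can continue until there are $4^k/2$ rungs for each $i$. Call the resulting graph $X_n$. No cycle of length at most $n$ in $X_n$ contains a rung, as one sees by considering its last added rung. Join $X_n$ to $X_{n+1}$ by a single edge between the roots over $0$. This gives a connected graph $X$ of bounded degree.

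Let $t$ be the permutation $(i,y)\mapsto(i+1,y)$ of $X$. Let $t_0$ agree with $t$ on the set $O$ of roots and fix all other points. The graph of $t_0$ is a uniformly finite $1$-cycle $z$, and $\alpha_1[z]=[t_0]$.

For a projection $e\in C^*_u(X)$ commuting with $t$, put $\kappa(e)=[te+1-e]\in K_1(C^*_u(X))$. This is additive on orthogonal projections. The partial isometry $v$ in \eqref{shift} commutes with $t$, so $\kappa(P-Q)=\kappa(P-\one_O)$. Thus $[t_0]=\kappa(\one_O)=\kappa(Q)$. By Lemma~\ref{average}, the rungs, together with the identity over $i=0$, give an element $w\in QC^*_u(X)Q$ that exchanges the constant vectors of $\{i\}\times L_k$ and $\{-i\}\times L_k$ in every $X_n$. Both $w$ and $tw$ are self-adjoint unitaries of this corner, and $tQ=(tw)w$. Therefore $\kappa(Q)=0$, and $\alpha_1[z]=0$.

Let $\omega_n$ be the function on oriented edges of $X$ that equals $1$ on the edges $(i,y)\to(i+1,y)$ of $X_n$, equals $-1$ on their reverses, and vanishes elsewhere. A cycle of length at most $n$ either avoids the edges of $X_n$, or lies in $X_n$, contains no rung, and is too short to wind around $\Z/(2n+1)$. So $\omega_n$ sums to zero along every closed path of length at most $n$.

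Suppose that $mz$ is the boundary of a $2$-chain supported on triples of diameter at most $R$, where $R\ge1$. Take $n\ge3R$. Summing $\omega_n$ along geodesics gives a well-defined, finitely supported function on pairs at distance at most $R$, and it vanishes on the boundaries of those triples. Its pairing with $mz$ is $\pm m(2n+1)$, so $m=0$. Hence $[z]$ has infinite order.
\end{proof}

\section{Consequences}

\begin{proof}[Proof of Corollary~\ref{B}]
By Theorem~\ref{A}, $K_0(C^*_u(X))=\operatorname{im}(\alpha_0)\oplus\ker(\tau_X)$. The decomposition is natural because $\alpha_0$ and $\tau_X$ are. The map $\alpha_0$ is positive, and if $\alpha_0(x)$ is positive then so is $x=\tau_X\alpha_0(x)$. This proves (1).

An invariant probability measure $\nu$ on $\beta X$ is a state on $\ell^\infty(X)$ that is invariant under partial translations, so it vanishes on boundaries. The associated trace is $\nu\circ D$. Its value on $y\in K_0(C^*_u(X))$ is therefore $\nu(\tau_X(y))$, which is also its value on $\alpha_0\tau_X(y)$. This proves (2).

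For (3), give $\Gamma$ the coarse structure generated by the graphs of the left translations. Then $H_0^{\uf}(\Gamma;\Z)=H_0(\Gamma;\ell^\infty(\Gamma,\Z))$ and $C^*_u(\Gamma)=\ell^\infty(\Gamma)\rtimes_r\Gamma$.
\end{proof}

Composing $\tau_X$ with the map from the maximal to the reduced completion shows that $\alpha_0$ also splits for the maximal uniform Roe algebra. Moreover, Krutoy \cite[Lemma A]{Kru} derives bijective rigidity for metric spaces from the injectivity of $\alpha_0$ and the rigidity theorem of \cite{BBFKVW}. Since Theorem~\ref{A} is proved directly, this gives another proof of the theorem of \cite{Vig}.

\begin{remark}
The groupoids of Theorem~\ref{C} are not constructed as transformation groupoids. In particular, our methods do not decide whether $\alpha_0$ is injective for all free Cantor actions of $\Z^d$.
\end{remark}

\end{document}
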